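# Spanning clusters and local uniqueness for percolation in intermediate dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bond percolation on $\mathbb Z^d$, $d\ge3$. We prove that, for every value of the parameter, the mean number of clusters crossing an annulus of radius $n$ is at most $n^{d-3+o(1)}$. We also show that, at the critical point, a box of radius $n$ is unlikely to be connected to distance $n^\alpha$ as soon as $\alpha>2d-4$. Finally we obtain local uniqueness, uniformly in the parameter, with an exponent linear in $d$. This is the predicted order of growth. The exponent previously available was quadratic.

## 1. Introduction

We open the edges of $\mathbb Z^d$, $d\geq3$, independently with probability $p$. The absence of an infinite cluster at $p_c$ was reduced by Kozma and Nitzan [16] to an inequality on finite graphs, which was proved in 2026 (see [4, 12]). Feng [8] then showed that the critical one-arm probability decays polynomially, with a very small exponent. The next question is how many large clusters can coexist.

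Let $\Lambda(n)=[-n,n]^d$. We denote by $K(n)$ the number of open clusters of the configuration restricted to $\Lambda(2n)$ which join $\Lambda(n)$ to the boundary of $\Lambda(2n)$. At $p_c$, this number should be bounded for $d<6$ and of order $n^{d-6}$ for $d>6$ [1, 5].

Proliferation in high dimensions goes back to Aizenman [1]. It rests on two-point estimates which are known for $d\ge11$ [9]. On $\mathbb Z^3$, Guo, Li and Zeng [15] recently obtained hyperscaling at $p_c$, with the help of an annulus estimate from a paper in preparation. For $4\le d\le10$, the trivial bound $K(n)=O(n^{d-1})$ has hardly been improved. The method of Cerf [6] saves a power of order $1/d$. The cubic bound of [14] needs an upper bound on the one-arm probability, which is not available with a useful exponent. Our first result saves two full powers of $n$.

**Theorem 1.1.** *Let $d\ge3$ and $\varepsilon>0$. There exists $C$ such that*
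$$\forall p\in[0,1],\ \forall n\ge1\qquad E_p\big(K(n)\big)\le C\,n^{d-3+\varepsilon}.$$

For $d=3,4,5$, the exponents are $0,1,2$ instead of $2,3,4$. This falls short of the conjecture. In particular, we do not prove that $K(n)$ is tight for $d=4,5$, and this remains open.

The proof is a dichotomy on the one-arm probability $\pi(n)$. Fix $a<1$ and call $r$ a record if $j^a\pi(j)\le r^a\pi(r)$ for all $j\le r$. At a record, we show that large clusters are so voluminous that there is room for only a few of them. Beyond the last record, $\pi$ decays at least like $n^{-a}$. A crossing needs two disjoint arms from some point of a sphere, whence the exponent $d-1-2a$.

Our second result concerns the distance at which a critical box becomes isolated.

**Theorem 1.2.** *Let $d\ge3$ and $\alpha>2d-4$. There exists $c>0$ such that, for $n$ large enough,*
$$P_{p_c}\big(\Lambda(n)\longleftrightarrow\partial\Lambda(n^\alpha)\big)\le n^{-c}.$$

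Cerf [6, Theorem 1.2] excluded *two* disjoint critical clusters crossing this annulus, for site percolation, when $\alpha$ exceeds a threshold close to $4d^2$. For $d=4$ his threshold is about $73$, whereas we exclude even one crossing for $\alpha>4$. The threshold predicted for $d>6$ is $(d-4)/2$, so linear growth in $d$ is the right order.

Above $p_c$ crossings do occur, and the question is whether they are unique. Let $\text{two-arms}(n,R)$ be the event that two distinct clusters of the configuration restricted to $\Lambda(R)$ join $\Lambda(n)$ to $\partial\Lambda(R)$. Duminil-Copin, Kozma and Tassion [7] made Cerf's estimate uniform in $p$. Our third result does so with a linear exponent.

**Theorem 1.3.** *Let $d\ge3$. There exists $c>0$ such that, for $n$ large enough,*
$$\sup_{p\in[0,1]}P_p\big(\text{two-arms}(n,n^{4d+4})\big)\le n^{-c}.$$

By the Harris inequality, any two sites of $\Lambda(n)$ are therefore connected inside $\Lambda(n^{4d+4})$ with probability at least $\theta(p)^2-n^{-c}$, for all $p$ simultaneously.

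The closest earlier work is [15]. We take from it the notion of a record, the use of marked sites on a path, and the device of moving one endpoint of a connection by means of Gladkov's inequality and reflections. That argument is written for $d=3$ and $p=p_c$, and it uses criticality to find a path met by few clusters. Here such a path is produced by a tuned ghost field, for any $d$ and any $p$. We use no result of the paper in preparation. We also make no attempt to show that records recur, since they should not in high dimensions. The gaps between records are exploited instead.

## 2. Basic notation

Distances are measured in the supremum norm. We set $\Lambda(x,n)=x+\Lambda(n)$ and $\partial\Lambda(x,n)=\{y:|y-x|=n\}$. Radii are rounded down when necessary. Paths are self-avoiding and are identified with their sets of sites. In an event such as $\{\gamma\leftrightarrow T\}$, the path $\gamma$ is deterministic and need not be open. We write $P_U$ for percolation restricted to $U$, and
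$$\pi(n)=P\big(0\leftrightarrow\partial\Lambda(n)\big),\qquad W(r,R)=P\big(\Lambda(r)\leftrightarrow\partial\Lambda(R)\big),\qquad \tau_L(v)=P_{\Lambda(L)}(0\leftrightarrow v),$$
with $\pi(0)=1$.

If $p<1/(4d)$, then $\pi(n)\le2^{-n}$ and Theorems 1.1 and 1.3 are immediate. We assume henceforth that $p\ge1/(4d)$. No constant depends on $p$.

Given $h>0$, we colour each site green with probability $1-e^{-h}$, independently, and we denote by $\mathcal G$ the set of green sites. Equivalently, we attach to each site a pendant edge which is open with this probability. Inequalities for bond percolation on finite graphs thus apply when the target is $\mathcal G$ or its intersection with a box.

We use the Harris and BK inequalities [3, 13], and three further bounds. First, arms in disjoint boxes are independent, so
$$P(x\leftrightarrow y)\le\pi(|x-y|/3)^2,\qquad P(x\leftrightarrow y)\le \pi(m)^2\ \text{ if }|x-y|>2m.\tag{2.1}$$
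Second, for any target $T$ (see [15, (2.2)]),
$$P_U(x\leftrightarrow y\leftrightarrow T)\le\pi(|x-y|/3)\,\big(P_U(x\leftrightarrow T)+P_U(y\leftrightarrow T)\big).\tag{2.2}$$
Indeed, consider an open tree joining $x$, $y$ and $T$. One of $x,y$ is at distance at least $|x-y|/2$ from the branch point. Its branch is an arm, the two other branches join the other site to $T$, and BK applies. Third, Gladkov's inequality [11, Theorem 6.2] states that
$$P_U(x\leftrightarrow y\leftrightarrow z)^2\le8\,P_U(x\leftrightarrow y)\,P_U(y\leftrightarrow z)\,P_U(x\leftrightarrow z).\tag{2.3}$$

## 3. The path inequality of Feng

Our main tool is the following result [8, Theorem 2].

**Theorem 3.1 (Feng).** *Consider independent bond percolation on a finite graph, with arbitrary edge probabilities. Let $o$ be a vertex, let $A\not\ni o$ be a set of vertices with $P(o\leftrightarrow A)>0$, and let $T$ be any set of vertices. Then*
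$$P(o\not\leftrightarrow T\mid o\leftrightarrow A)\le\max_\gamma P(\gamma\not\leftrightarrow T)^{1/3},$$
*where $\gamma$ runs over the paths from $o$ stopped at their first visit to $A$.*

Since $1-(1-q)^{1/3}\ge q/3$, this implies
$$P(o\leftrightarrow T)\ge\tfrac13\,P(o\leftrightarrow A)\,\min_\gamma P(\gamma\leftrightarrow T).\tag{3.1}$$
We will combine Theorem 3.1 with a standard exploration bound.

**Lemma 3.2.** *Let $S$ be a set of sites in a finite graph. The expected number of clusters meeting both $S$ and $\mathcal G$ is at most $-\ln P(S\not\leftrightarrow\mathcal G)$.*

*Proof.* Write $S=\{v_1,\dots,v_k\}$ and let $D_i$ be the union of the clusters of $v_1,\dots,v_{i-1}$. Let $\varphi_i(D)$ be the probability that $v_i\leftrightarrow\mathcal G$ in the graph with $D$ removed, with $\varphi_i(D)=0$ if $v_i\in D$. The expectation to be bounded equals $\sum_iE\varphi_i(D_i)$. Set
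$$q_i=P(v_i\leftrightarrow\mathcal G\mid D_i\cap\mathcal G=\varnothing)=E\big(\varphi_i(D_i)\mid D_i\cap\mathcal G=\varnothing\big).$$
Both $\varphi_i(D_i)$ and the conditioning event are decreasing, so $q_i\ge E\varphi_i(D_i)$. Finally $P(S\not\leftrightarrow\mathcal G)=\prod_i(1-q_i)\le\exp(-\sum_iq_i)$. $\square$

## 4. A path met by few clusters

We construct marked sites such that a long arm issued from one of them usually has many of the others in its cluster. Nothing is assumed about the decay of $\pi$.

**Lemma 4.1.** *For $m$ large enough, there exist $w_1,\dots,w_m\in\Lambda(m)$, with $w_j$ having first coordinate $j$, which satisfy the following. Set*
$$A_i=\{w_i\leftrightarrow\partial\Lambda(w_i,m)\},\qquad N_i=\big|\{j:w_j\leftrightarrow w_i\text{ in }\Lambda(m\ln^2m)\}\big|.$$
*Then, for every $u>0$,*
$$\sum_{i=1}^mP(A_i,\,N_i<u)\le\pi(m)+6u\ln m.$$

*Proof.* For $s\ge m$, let $X_s$ be the size of the cluster of $0$ in $\Lambda(s)$, and set
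$$f(s,h)=E\big(e^{-hX_s}\mid0\leftrightarrow\partial\Lambda(m)\big).$$
Define $h(s)$ by $f(s,h(s))=1/m$. On the conditioning event we have $m\le X_s\le(2s+1)^d$, whence
$$\frac{\ln m}{(2s+1)^d}\le h(s)\le\frac{\ln m}{m}.$$
Let $k_0=\lceil2d\log_2m\rceil$. For $m$ large, these bounds prevent $h$ from being halved at each step of the sequence $m,2m,\dots,k_0m$. There is therefore $s\le(k_0-1)m$ such that $h(s)\le2h(s+m)$.

We work in $U=\Lambda(s+m)\subset\Lambda(m\ln^2m)$, with green intensity $h=h(s)$. By Jensen's inequality,
$$P_U\big(0\not\leftrightarrow\mathcal G\mid0\leftrightarrow\partial\Lambda(m)\big)=f(s+m,h)\ge f\big(s+m,h(s+m)\big)^2=m^{-2}.$$
Theorem 3.1 provides a path $\gamma\subset\Lambda(m)$ from $0$ to $\partial\Lambda(m)$ such that $P_U(\gamma\not\leftrightarrow\mathcal G)\ge m^{-6}$. By symmetry, we may suppose that $\gamma$ ends on the face $\{x_1=m\}$. Let $w_j$ be its first site with first coordinate $j$.

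Since $\Lambda(w_i,s)\subset U$, we have
$$P_U(A_i,\,w_i\not\leftrightarrow\mathcal G)\le\pi(m)f(s,h)=\pi(m)/m.$$
By Lemma 3.2, the mean number of clusters of $U$ meeting $\gamma$ and $\mathcal G$ is at most $6\ln m$. Each of them contains at most $u$ marks $w_i$ with $N_i<u$. Adding the two contributions gives the result. $\square$

## 5. Records

We fix $a\in\,]1/2,1[$. From now on, constants may depend on $a$ and $d$.

**Definition 5.1.** An integer $r\ge1$ is a *record* if $j^a\pi(j)\le r^a\pi(r)$ for $1\le j\le r$.

When a record $r$ is given, we write $f\preceq g$, or $g\succeq f$, to mean that $f\le C(\ln(r+2))^C\,g$ for some constant $C$.

At a record we have $r^a\pi(r)\ge\pi(1)\ge1/(4d)$. Hence
$$\pi(t)\le C\pi(r)\Big(\frac r{1+t}\Big)^a\qquad(0\le t\le2r).\tag{5.1}$$
Summing this bound, we obtain, for any $i\in\{1,\dots,r\}$ and any $J\subset\{1,\dots,r\}$,
$$\sum_{j\in J}\pi(|i-j|/3)\le C\,r\pi(r)\Big(\frac{|J|}r\Big)^{1-a},\qquad\sum_{v\in\Lambda(6r)}\pi(|v|/3)\le C\,r^d\pi(r).\tag{5.2}$$

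We say that a vector $v$ is *$(\kappa,L)$-good* if $\tau_L(v)\ge\kappa\,\pi(r)^2$. Our aim is to find about $r^d$ good vectors. We start with one. Let $L_0=2r\ln^2r$.

**Lemma 5.2.** *Let $r$ be a large record. There exist $\beta,\kappa_0\in\,]0,1]$ with $\beta\succeq1$, $\kappa_0\succeq1$, and a $(\kappa_0,L_0)$-good vector $v_0$ such that $\beta r\le|v_0|\le2r$.*

*Proof.* We apply Lemma 4.1 with $m=r$ and $u=r\pi(r)/(24\ln r)$. It gives $\sum_iP(A_i,N_i\ge u)\ge r\pi(r)/2$. Writing $U=\Lambda(r\ln^2r)$, we deduce that
$$\sum_{i,j}P_U(A_i,\,w_i\leftrightarrow w_j)\ge\frac{r^2\pi(r)^2}{48\ln r}.$$
Each term is at most $C\pi(r)\pi(|i-j|/3)$. To see this, note that $|w_i-w_j|\ge|i-j|$. If $|w_i-w_j|\le r/2$, use (2.2) with $T=\partial\Lambda(w_i,r)$; otherwise use (2.1). In both cases conclude with (5.1).

By (5.2), the pairs with $|i-j|\le\beta r$ contribute at most $C\beta^{1-a}r^2\pi(r)^2$. We take $\beta=c(\ln r)^{-1/(1-a)}$, with $c$ so small that this is less than half of the lower bound. Some pair with $|i-j|>\beta r$ then satisfies $P_U(w_i\leftrightarrow w_j)\ge\pi(r)^2/(96\ln r)$. We set $v_0=w_j-w_i$. $\square$

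## 6. Moving an endpoint

In this section $r$ is a large record and $m=\lfloor\beta r/(20d)\rfloor$. Thus $m\succeq r$ and $\pi(r)\le\pi(m)\preceq\pi(r)$. Let $w_1,\dots,w_m$ be the marks of Lemma 4.1 at this smaller scale. A *symmetry* is a signed permutation of the coordinates.

**Lemma 6.1.** *Let $\kappa,\theta\in\,]0,1]$ satisfy $\kappa\succeq1$, $\theta\succeq1$. There exist $\kappa',\theta'\in\,]0,1]$ with $\kappa'\succeq1$, $\theta'\succeq1$, and a set $I\subset\{1,\dots,m\}$ with $|I|\ge(1-\theta)m$, such that the following holds. Let $i\in I$, let $g$ be a symmetry, let $L\ge L_0$, and let $v$ be $(\kappa,L)$-good with $|v|\ge\beta r/2$. Then $v+g(w_i-w_j)$ is $(\kappa',L+2m)$-good for at least $\theta'm$ indices $j$.*

*Proof.* Since $\tau_L$ is invariant under symmetries, we may take $g$ to be the identity. Set
$$\lambda=\frac{\kappa\,\pi(r)^2}{2\,\pi(m)^2},\qquad u=\frac{\lambda\theta\,m\,\pi(m)}{12\ln m},\qquad I=\{i:P(A_i,N_i<u)\le\lambda\pi(m)\}.$$
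We have $\lambda\succeq1$. By Lemma 4.1, at most $1/\lambda+\theta m/2\le\theta m$ indices lie outside $I$.

Fix $i\in I$. Let $y=w_i+v$ and $V=\Lambda(w_i,L)$, and let $\mathcal E$ be the event that $w_i\leftrightarrow y$ in $V$. Note that $V$ contains $\Lambda(m\ln^2m)$.

As $|v|>2m$, the event $\mathcal E$ implies both $A_i$ and $A'=\{y\leftrightarrow\partial\Lambda(y,m)\}$, and these two events depend on disjoint boxes. We condition on the edges outside $\Lambda(y,m)$, which determine $A_i$. The event $A'$ is increasing and $\{N_i<u\}$ is decreasing, so the Harris inequality gives
$$P(\mathcal E,\,N_i<u)\le\pi(m)\,P(A_i,N_i<u)\le\tfrac12\kappa\,\pi(r)^2.$$
Since $P(\mathcal E)\ge\kappa\pi(r)^2$, it follows that
$$\sum_jP_V(y\leftrightarrow w_i\leftrightarrow w_j)\ge E(N_i1_{\mathcal E})\ge\tfrac12u\,\kappa\,\pi(r)^2\succeq r\,\pi(r)^3.$$

Let $t_j=\tau_{L+2m}(y-w_j)/\pi(r)^2$. We have $V\subset\Lambda(w_j,L+2m)$. By (2.3) and (2.1), the $j$-th term above is thus at most
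$$\sqrt8\,\pi(m)\,\pi(|i-j|/3)\,\pi(r)\sqrt{t_j}.$$
This is also true for $j=i$. Therefore
$$\sum_j\pi(|i-j|/3)\sqrt{t_j}\succeq r\,\pi(r).\tag{6.1}$$

By (5.2), the indices with $t_j<\kappa'$ contribute at most $C\sqrt{\kappa'}\,r\pi(r)$. We choose $\kappa'\succeq1$ so small that this is at most half of the lower bound in (6.1). Let $J$ be the set of the remaining indices. Since $|y-w_j|>2m$, (2.1) gives $t_j\preceq1$. Using (5.2) again, we obtain $(|J|/r)^{1-a}\succeq1$, so that $|J|\succeq m$. Finally $y-w_j=v+w_i-w_j$. $\square$

We have no control on the shape of the marked path. However, a move followed by its mirror image produces a displacement along an axis.

**Proposition 6.2.** *Let $r$ be a large record and let $L=3r\ln^2r$. Then*
$$\sum_{v\in\Lambda(3r)}\tau_L(v)\succeq r^d\pi(r)^2.$$

*Proof.* We construct sets $B_0,\dots,B_d$ and numbers $\kappa_k\succeq1$ such that:

- $|B_k|\succeq m^k$;
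- the vectors of $B_k$ are $(\kappa_k,L_0+4km)$-good and within distance $4km$ of $v_0$;
- they all have the same coordinates of index larger than $k$.

Since $4dm\le\beta r/5$, all the vectors met below have norm between $\beta r/2$ and $3r$. We take $B_0=\{v_0\}$.

Suppose that $B_{k-1}$ is built. Let $g$ exchange the coordinates $1$ and $k$, and let $\sigma$ change the sign of the coordinate $k$. We apply Lemma 6.1 with $(\kappa_{k-1},1/2)$, obtaining $\kappa',\theta'$ and a set $I$, and we fix $i_0\in I$. We apply it again with $(\kappa',\theta'/2)$, obtaining $\kappa'',\theta''$ and a set $I'$.

Let $v\in B_{k-1}$. The first application gives $\theta'm$ indices $i$ for which $v+g(w_{i_0}-w_i)$ is good with constant $\kappa'$. At least $\theta'm/2$ of them belong to $I'$. For each of these, the second application, with the symmetry $\sigma g$, gives $\theta''m$ indices $j$ for which the vector
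$$v+g(w_{i_0}-w_i)+\sigma g(w_i-w_j)=v+g(w_{i_0}-w_j)+2(j-i)\,e_k\tag{6.2}$$
is $(\kappa'',L_0+4km)$-good. The identity holds because the $k$-th coordinate of $g(w_j-w_i)$ is $j-i$.

We thus have at least $\theta'\theta''m^2|B_{k-1}|/2$ successful triples $(v,i,j)$. Some value of $j$ occurs in at least a fraction $1/m$ of them. For this $j$, distinct pairs $(v,i)$ give distinct vectors (6.2), since all the vectors $v$ have the same $k$-th coordinate. These vectors form $B_k$, with $\kappa_k=\kappa''$.

The set $B_d$ yields the proposition. $\square$

## 7. The central inequality

At a record, every path is attached with substantial probability to a cluster of volume about $r^d\pi(r)$. We express this with the ghost field. Let $\rho=4r\ln^2(r+2)$.

**Proposition 7.1.** *Let $r$ be a record. There is a green intensity $h\le C/(r^d\pi(r))$ such that, for every site $x$ and every path $\gamma$ from $x$ to $\partial\Lambda(x,r)$,*
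$$P_{\Lambda(x,\rho)}\big(\gamma\leftrightarrow\mathcal G\cap\Lambda(x,4r)\big)\succeq1.$$

*Proof.* If $r$ is bounded, we take $h=1$ and ask that $x$ be green.

Suppose that $r$ is large. Let $X$ be the number of sites of $\Lambda(3r)$ connected to $0$ in $\Lambda(L)$, where $L=3r\ln^2r$. By (2.2) with $T=\{0\}$ and (5.2), we have $E(X^2)\le C_1r^d\pi(r)E(X)$. We choose $h=1/(C_1r^d\pi(r))$. By Proposition 6.2,
$$E(1-e^{-hX})\ge hE(X)-\tfrac12h^2E(X^2)\ge\tfrac12hE(X)\succeq\pi(r).\tag{7.1}$$

For $1\le i\le r$, let $x_i$ be the first site of $\gamma$ at distance $i$ from $x$, so that $|x_i-x_j|\ge|i-j|$. Let $Y$ be the number of sites $x_i$ connected to $T=\mathcal G\cap\Lambda(x,4r)$ in $\Lambda(x,\rho)$. By (7.1), $E(Y)\succeq r\pi(r)$.

Two sites connected to $T$ are either in distinct clusters or in the same one. We use BK in the first case, and (2.2) and (5.2) in the second. This gives
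$$E(Y^2)\le E(Y)^2+C\,r\pi(r)E(Y).$$
Hence $P(Y>0)\ge E(Y)/(E(Y)+Cr\pi(r))\succeq1$. $\square$

**Corollary 7.2.** *If $r$ is a record and $R\ge10r$, then*
$$W(r,R)\preceq\frac{\pi(R/2)}{\pi(r)}.$$

*Proof.* In a very large box, we contract $\partial\Lambda(R)$ to a single vertex $o$. We apply (3.1) with $A=\Lambda(r)$ and $T=\mathcal G\cap\Lambda(5r)$. A path from $o$ to $A$, read backwards from its endpoint $x$, contains a lattice path from $x$ to $\partial\Lambda(x,r)$. Contraction only increases connection probabilities, so Proposition 7.1 gives $\min_\gamma P(\gamma\leftrightarrow T)\succeq1$. Thus
$$W(r,R)\preceq P(o\leftrightarrow T)\le h\,|\Lambda(5r)|\,\pi(R-5r).\qquad\square$$

**Corollary 7.3.** *Let $r$ be the largest record not exceeding $M$.*

1. *For $r\le R\le M$, we have $W(r,R)\preceq(r/R)^a$.*
2. *For $r<n\le M/20$, we have $W(n,M)\preceq n^{d-1-a}M^{-a}$.*

*Proof.* The function $j\mapsto j^a\pi(j)$ attains its maximum over $[1,M]$ at $r$. Part 1 follows from Corollary 7.2 when $R\ge10r$, and it is trivial otherwise.

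For part 2, we cover $\partial\Lambda(3n)$ by at most $C(n/r)^{d-1}$ boxes $\Lambda(x,r)$ centred on it. An open path from $\Lambda(n)$ to $\partial\Lambda(M)$ visits one of these boxes. Splitting it there gives disjoint connections from the box to $\partial\Lambda(x,n)$ and to $\partial\Lambda(x,M/2)$. By BK and part 1,
$$W(n,M)\preceq(n/r)^{d-1}(r/n)^a(r/M)^a\le n^{d-1-a}M^{-a},$$
because $d-1-2a>0$. $\square$

## 8. Control on the number of clusters

Theorem 1.1 follows from the next proposition, by taking $a$ close to $1$.

**Proposition 8.1.** *There exist constants $B,C$ such that the following holds for $n$ large enough. If $r$ is the largest record not exceeding $M=n/(\ln n)^B$, then*
$$E\big(K(n)\big)\le(\ln n)^C\,(n/r)^{d-1-2a}.$$

*Proof.* Let $C_2$ be such that the probability in Proposition 7.1 is at least $(\ln n)^{-C_2}$ for every record $r\le n$, when $n$ is large. We take $B=C_2+5$. Set $w=W(r,n/4)$. By Corollary 7.3,
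$$w\le W(r,M)\preceq(r/M)^a.\tag{8.1}$$

*First case: $w\le1/2$.* We cover $\partial\Lambda(3n/2)$ by at most $C(n/r)^{d-1}$ boxes $\Lambda(x,r)$ centred on it. In each cluster counted by $K(n)$, we choose an open path from $\Lambda(n)$ to $\partial\Lambda(2n)$. If $k$ of these paths visit $\Lambda(x,r)$, then there are $2k$ edge-disjoint connections from this box to $\partial\Lambda(x,n/4)$. By BK,
$$E\big(K(n)\big)\le C(n/r)^{d-1}\sum_{k\ge1}w^{2k}\le2C(n/r)^{d-1}w^2.$$
We conclude with (8.1).

*Second case: $w>1/2$.* By (8.1), $n/r$ is at most a power of $\ln n$. We work in $\Lambda(2n)$, with the green intensity of Proposition 7.1. We show first that, apart from a negligible contribution, every crossing cluster contains a green site.

Let $o\in\partial\Lambda(3n/2)$ and let $\gamma$ be a path from $o$ to $\partial\Lambda(o,n/4)$. Consider the first sites of $\gamma$ at distances $3\rho,6\rho,\dots$ from $o$, up to distance $n/4-\rho$. There are at least $c(\ln n)^{B-2}$ of them. The boxes of radius $\rho$ around them are disjoint and contained in $\Lambda(2n)$. Proposition 7.1 applies independently in each of these boxes, so
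$$P_{\Lambda(2n)}(\gamma\not\leftrightarrow\mathcal G)\le\big(1-(\ln n)^{-C_2}\big)^{c(\ln n)^{B-2}}\le e^{-\ln^2n}.$$
By Theorem 3.1,
$$P_{\Lambda(2n)}\big(o\leftrightarrow\partial\Lambda(o,n/4),\ o\not\leftrightarrow\mathcal G\big)\le e^{-(\ln^2n)/3}.$$
Summing over $o$, we see that the mean number of crossing clusters without a green site is at most $1$.

Every site of a crossing cluster is connected to distance $n/2$. The mean number of crossing clusters with a green site is therefore at most
$$h\,|\Lambda(2n)|\,\pi(n/2)\le C(n/r)^d,$$
which is bounded by a power of $\ln n$. $\square$

## 9. Proof of Theorem 1.2

In this section $p=p_c$. We must exclude that $\pi$ stays nearly constant for a very long time after a record. We use two more statements of Feng [8, Proposition 3 and Lemma 4].

**(a)** There do not exist integers $t_k\to\infty$ and constants $C<\infty$, $b<1/2$ such that $\pi(\lfloor xt_k\rfloor)/\pi(t_k)\to1$ for every $x>0$, and $\pi(j)\le C\pi(t_k)(t_k/j)^b$ for all $k$ and all $1\le j\le t_k$.

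**(b)** If $f_0\le\dots\le f_J$ and $12(f_J-f_0)<\delta(J-3)$, then there is an integer $i_*\in[J/3,2J/3]$ such that $|f_i-f_{i_*}|\le\delta|i-i_*|$ for $0\le i\le J$.

**Lemma 9.1.** *For $\eta\in\,]0,1/4[$, there exists $\varepsilon>0$ such that, for $R$ large enough and every record $r\le R^{1/2-\eta}$,*
$$\pi(R)\le R^{-\varepsilon}\pi(r).$$

*Proof.* Suppose not. There are then sequences $R\to\infty$, $\varepsilon\to0$ and records $r\le R^{1/2-\eta}$ such that $\pi(R)>R^{-\varepsilon}\pi(r)$. Set
$$s=\lceil R^{1-\eta}\rceil,\qquad J=\lfloor\log_2(R/s)\rfloor,\qquad f_i=-\log_2\pi(2^is).$$
We have $f_J-f_0\le\varepsilon\log_2R$. Thus (b) applies with $\delta=24\varepsilon/\eta$, which tends to $0$. Let $t=2^{i_*}s$. By monotonicity of $\pi$, the first condition in (a) holds along the sequence $t$.

We check the second condition. Let $b_0=(1/2-\eta)/(1-\eta)$ and fix $b\in\,]b_0,1/2[$.

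For $s\le j\le t$, (b) gives $\pi(j)\le(2t/j)^\delta\pi(t)\le2(t/j)^b\pi(t)$.

For $j<s$, we have $t/j\ge R^{\eta/4}$. Moreover $r\le t^{b_0}$, so that $r/j\le(t/j)^{b_0}$. Since $r$ is a record,
$$\pi(j)\le\max(1,r/j)\,\pi(r)\le(t/j)^{b_0}R^\varepsilon\pi(t)\le(t/j)^{b_0+4\varepsilon/\eta}\,\pi(t).$$
The last exponent is eventually smaller than $b$. This contradicts (a). $\square$

Let now $\alpha>2d-4$ and $R=n^\alpha$. We choose $\eta$ small and $a$ close to $1$, in such a way that
$$a\,\alpha\,(1/2-\eta)>d-1-a.$$
Let $M=R^{1/2-\eta}$, so that $M\ge20n$ for $n$ large. Let $r$ be the largest record not exceeding $M$.

If $r<n$, Corollary 7.3 gives
$$W(n,R)\le W(n,M)\preceq n^{d-1-a}M^{-a}.$$
If $r\ge n$, Corollary 7.2 and Lemma 9.1, applied to $R/2$ and $\eta/2$, give
$$W(n,R)\le W(r,R)\preceq\pi(R/2)/\pi(r)\le(R/2)^{-\varepsilon}.$$
In both cases $W(n,R)$ is at most a negative power of $n$. This proves Theorem 1.2.

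## 10. Proof of Theorem 1.3

For $p\le p_c$, the result follows from Theorem 1.2 and the monotonicity of $W$ in $p$. We suppose that $p\ge p_c$.

Let $Z(m)$ be the probability that $0$ and $e_1$ lie in distinct clusters of $\Lambda(m)$ which both meet $\partial\Lambda(m)$. This quantity is non-increasing in $m$. The next two lemmas are bond versions of estimates from [6], and the first one goes back to [2, 10]. We include the proofs for completeness.

**Lemma 10.1.** *For $N\ge2$,*
$$Z(3N+1)\le C\ln N\,\Big(\frac{1+E(K(N))}{N^d}\Big)^{1/2}.$$

*Proof.* Let $\mathcal C$ be the collection of clusters counted by $K(N)$. For a cluster $D$ of $\Lambda(2N)$, let $\overline D$ be the set of the edges of $\Lambda(N)$ having an endpoint in $D$. Set $H(D)=\sum_{e\in\overline D}(p-\omega_e)$.

An edge $e$ of $\Lambda(N)$ touches a cluster of $\mathcal C$ if and only if one of its endpoints is joined to $\partial\Lambda(2N)$ without using $e$. This event is independent of $\omega_e$. If $e$ touches two clusters of $\mathcal C$, then it is closed. Therefore
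$$E\sum_{D\in\mathcal C}H(D)=p\sum_eP(e\text{ touches two clusters of }\mathcal C)\ge c\,N^dZ(3N+1).$$

When the cluster of a given site is explored edge by edge, the partial sums of $H$ form a martingale with increments bounded by $1$. We apply Azuma's inequality and a union bound over the site and over the value of $|\overline D|$. Outside an event of probability $CN^{2d}e^{-(\ln^2N)/2}$, we have $|H(D)|\le|\overline D|^{1/2}\ln N$ for all $D\in\mathcal C$. Since $\sum_D|\overline D|\le CN^d$, the Cauchy–Schwarz inequality gives the result. $\square$

**Lemma 10.2.** *For $R\ge3n$,*
$$P\big(\text{two-arms}(n,R)\big)\le C\,n^{2d^2+2d-2}\,Z(R-2n).$$

*Proof.* By Hammersley's argument (see [13]), we have $\sum_{x\in\partial\Lambda(m)}\tau_m(x)\ge c$ for all $m\geq1$ when $p\ge p_c$. Some $x$ on the face $\{x_1=m\}$ thus satisfies $\tau_m(x)\ge cm^{1-d}$. By reflection and the Harris inequality, $0$ is joined to $2me_1$ in $\Lambda(m)\cup\Lambda(2me_1,m)$ with probability at least $cm^{2-2d}$. Changing the coordinates one at a time, we see that any $x,y\in\Lambda(n)$ are connected in $\Lambda(2n)$ with probability at least $q=cn^{-2d(d-1)}$.

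Fix $x,y\in\partial\Lambda(n)$. We condition on their clusters $D,D'$ in $\Lambda(R)$, which we suppose to be distinct and to meet $\partial\Lambda(R)$. The edges not touching $D\cup D'$ are unconditioned.

Any path from $x$ to $y$ contains a subpath from $D$ to $D'$ whose interior sites avoid $D\cup D'$. With conditional probability at least $q$, there is therefore such a subpath in $\Lambda(2n)$ whose edges are all open, except for the first edge $f$ and the last edge $f'$. If $f\ne f'$, we open $f'$, which costs a factor at most $1/p$. The endpoints of $f$ then lie in two distinct clusters meeting $\partial\Lambda(R)$.

Summing over $f,f'$, we bound the probability of the event on which we conditioned by $Cn^{2d}Z(R-2n)/q$. There are at most $Cn^{2d-2}$ pairs $x,y$. $\square$

We now take $a=3/4$, $\alpha=4d+4$, $R=n^\alpha$, $N=\lfloor R/4\rfloor$ and $\eta=1/(\alpha d)$. Let $M=N/(\ln N)^B$, and let $r$ be the largest record not exceeding $M$.

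Suppose first that $r\le R^{1-\eta}$. The two-arms event has probability at most $W(n,M)$. By Corollary 7.3,
$$W(n,M)\preceq(r/M)^a\quad\text{if }r\ge n,\qquad W(n,M)\preceq n^{d-1-a}M^{-a}\quad\text{if }r<n.$$
Both bounds are at most a negative power of $n$.

Suppose next that $r>R^{1-\eta}$. Proposition 8.1 gives $E(K(N))\le R^{d\eta}=n$ for $n$ large. By Lemmas 10.1 and 10.2,
$$P\big(\text{two-arms}(n,R)\big)\le C(\ln n)\,n^{2d^2+2d-2}\,n^{1/2}\,R^{-d/2}=C(\ln n)\,n^{-3/2}.$$
All the constants are independent of $p$, and Theorem 1.3 is proved.
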